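\documentclass[11pt,leqno]{amsart}
\usepackage[letterpaper,margin=1.15in]{geometry}
\usepackage{amssymb,mathrsfs,mathtools,enumitem}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\setlist[enumerate]{label=(\alph*)}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\tauB}{\tau_{\mathrm b}}
\newcommand{\sHom}{\mathcal{H}om}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
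\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\mult}{mult}

\title{When one map computes the test module}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Ajit proved that the test module of a Cartier algebra acting on an ideal of a
reduced $F$-finite ring is the test module of one map. We treat arbitrary
coherent modules on $F$-finite schemes with an ample line bundle. The test
module always exists, as Blickle expected, and is generated over the algebra by
the test module of one map. We determine exactly when the two are equal. On a
normal scheme we obtain one boundary that preserves the test ideal, the $F$-pure
locus and all centers of $F$-purity. On a projective variety a general boundary
computes the test ideal. Finally, we construct a proper strongly $F$-regular
threefold on which no effective $\Delta$ makes $K_X+\Delta$ $\Q$-Cartier.
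\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Schwede \cite{Sch11} and Blickle \cite{Bli13} attach a test module
$\tau(M,\cC)$ to an algebra $\cC$ of $p^{-e}$-linear maps acting on a module
$M$. This extends the test ideals of tight closure theory \cite{HH90}. We use
the definition of Blickle and St\"abler \cite{BS19}, which accounts for embedded
primes. The theory works best when $\cC$ is generated by one map. Then $M$ has
only finitely many submodules up to nilpotence \cite{BB11}, and for a normal
ring acting on itself the map corresponds to a boundary divisor \cite{Sch09}.

For general $\cC$ even existence is a problem. Over an $F$-finite ring $R$,
Blickle constructed the test module when $M\subseteq R$, when $\cC$ is
principal, and when $R$ is of finite type over a field. He expected it to exist
always \cite[Section~3]{Bli13}. See \cite[Section~3]{BS19} for the newer
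definition. We have not found the general case in the literature.

Ajit recently proved a conjecture of Schwede and Smith
\cite[Chapter~5, Conjecture~8.33]{SS26}. If $M$ is an ideal of a reduced
$F$-finite ring, then $\tau(M,\cC)=\tau(M,\psi)=\psi(M)$ for some homogeneous
$\psi\in\cC$ \cite[Theorem~1.1]{Aji26}. His proof normalizes the ring and uses
divisors, so it depends on $M$ having generic rank one. Our main result puts no
condition on the module.

Call a point \emph{perfect} if its residue field is perfect. Such points are
closed. Write $\cC^{(n)}=\bigoplus_e\cC_{ne}$. On an affine scheme a \emph{map}
in $\cC$ is a homogeneous element of positive degree. In general we allow a
twist by a power of an ample line bundle (Section~\ref{sec:maps}).

\begin{theorem}\label{thm:main}
Let $X$ be a Noetherian $F$-finite scheme with an ample line bundle, for example
an affine one. Let a Cartier algebra $\cC$ act on a coherent sheaf $M$. Then
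$\tau(M,\cC)$ exists, and there is a map $\psi$ in $\cC$, of degree $s>0$, with
the following properties.
\begin{enumerate}
\item $\tau(M,\cC)=\cC\cdot\tau(M,\psi)$.
\item $\tau(M,\psi)=\tau(M,\cC^{(s)})$ outside the perfect associated points of $M$.
\item If $M$ has no embedded points, then
$\tau(M,\psi)=\psi(M)=\psi(\tau(M,\psi))$.
\end{enumerate}
\end{theorem}

One would like $\tau(M,\cC)=\tau(M,\psi)$ for every $M$. This is false, already
for ideals in nonreduced rings (Appendix~\ref{sec:affine-examples}). There are
exactly two obstructions.

\begin{theorem}\label{thm:criterion}
In the setting of Theorem~\ref{thm:main}, the module $T=\tau(M,\cC^{(n)})$ is
independent of $n$ for $n$ sufficiently divisible. It has a largest
$\cC^{(n)}$-quotient $Q$ supported at perfect points, and $Q$ has finite length.
There is a map $\psi$ in $\cC$ with $\tau(M,\psi)=\tau(M,\cC)$ if and only if
\begin{enumerate}[label=(\roman*)]
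\item $\tau(M,\cC)=T$, and
\item some map in $\cC^{(n)}$ is surjective on $Q$.
\end{enumerate}
\end{theorem}

Both obstructions vanish in many natural cases.

\begin{corollary}\label{cor:cases}
In the setting of Theorem~\ref{thm:main}, $\tau(M,\cC)=\tau(M,\psi)$ for some map
$\psi$ in $\cC$ in each of the following cases.
\begin{enumerate}
\item $M$ is a finite direct sum of $\cC$-modules, each of which is an ideal
sheaf on a reduced closed subscheme of $X$.
\item $\cC$ is generated in degree $1$ and $M$ has no perfect associated points.
\item $\cC_e=\sHom(F^e_*M,M)$ for all $e>0$.
\end{enumerate}
If $M$ has no embedded points, we can also arrange
$\tau(M,\cC)=\psi(M)=\psi(\tau(M,\cC))$.
\end{corollary}

Ajit's theorem is case (a) with $X$ affine and reduced and $M$ an ideal. Case (c)
includes the test ideal of every nonreduced $F$-finite ring. The existence
proof also extends the finiteness theorem of \cite{BB11} to all Cartier
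algebras.

\begin{corollary}\label{cor:finite}
Let a Cartier algebra $\cC$ act on a coherent sheaf $M$ on any Noetherian
$F$-finite scheme. Only finitely many submodules $N\subseteq M$ satisfy
$\cC_+N=N$, and $\tau(M,\cC)$ exists.
\end{corollary}

Embedded points are useful even for questions about $\cO_X$. Applying
Corollary~\ref{cor:cases}(a) to all centers of $F$-purity at once gives the next
result.

\begin{corollary}\label{cor:boundary}
Let $X$ be a normal Noetherian $F$-finite scheme with an ample line bundle. There
is a $\Q$-divisor $\Delta\geq0$, with $K_X+\Delta$ $\Q$-Cartier of index prime to
$p$, such that $X$ and $(X,\Delta)$ have the same test ideal, the same sharply
$F$-pure locus and the same centers of $F$-purity.
\end{corollary}

The statement about test ideals is \cite[Theorem~1.4]{Aji26} for
quasi-projective schemes. The boundary of \cite[Remark~4.3]{Aji26} is sharply
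$F$-pure only on the strongly $F$-regular locus.

In characteristic zero, de Fernex and Hacon compute the multiplier ideal with a
general member of a linear system \cite{dFH09}. The same works here.

\begin{theorem}\label{thm:general}
Let $X$ be a normal projective variety of positive dimension over an
algebraically closed field of characteristic $p$, and let $H$ be an ample Cartier
divisor. For every $e\gg0$ and then every $a\gg0$, a general
$D\in|aH-(p^e-1)K_X|$ satisfies
$\tauB\bigl(X,\tfrac1{p^e-1}D\bigr)=\tauB(X)$.
\end{theorem}

Schwede and Smith asked whether a locally strongly $F$-regular scheme carries a
locally strongly $F$-regular pair with $K_X+\Delta$ $\Q$-Cartier
\cite[Question~7.2]{SS10}. Ajit answered yes in the quasi-projective case
\cite[Corollary~1.5]{Aji26}. In general the answer is no.

\begin{theorem}\label{thm:proper}
Over every algebraically closed field there is a normal proper threefold $X$ with
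isolated toric singularities such that $K_X+\Delta$ is not $\Q$-Cartier for any
$\Q$-divisor $\Delta\geq0$. In characteristic $p$ it is locally strongly
$F$-regular.
\end{theorem}

In Corollary~\ref{cor:cases} an ample family of line bundles is not enough either
(Example~\ref{ex:hironaka}). We prove nothing about finitistic test ideals or
about reduction from characteristic zero.

\subsection{Idea of the proof}

We work one associated point $x$ at a time.

\emph{A non-nilpotent map.} Levitzki's theorem on nil semigroups has a version
for $p^{-e}$-linear maps. It gives one map that is non-nilpotent at $x$ wherever
the algebra is. This reduces existence to the principal case
(Section~\ref{sec:existence}).

\emph{A surjective map.} If $k(x)$ is imperfect, the source of a $p^{-e}$-linear
map has much larger dimension than its target. So a member of maximal rank in a
jointly surjective family is surjective. This gives a map $\theta$ with the right
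test module $N$ at $x$. Applied again, it gives sections $a_i$ such that
$(\theta^na_1,\dots,\theta^na_m)$ maps $N$ onto $N^{\oplus m}$.

\emph{Interpolation.} The desired test module has the form $T=\sum\phi_i(N)$. The
map $\psi_0=\sum\phi_i\theta^na_i$ sends $N$ onto $T$, and $\psi_0\theta^k$ has
test module $T$ for $k\gg0$ (Section~\ref{sec:imperfect}). The shape of $\psi_0$
follows Ajit's interpolation \cite[Proposition~3.6]{Aji26}. The idea of composing
with $\theta$ comes from \cite[Theorem~4.3]{SS10} and \cite[Lemma~3.4]{Aji26}. We
justify it by Lemma~\ref{lem:recognize}, which needs no divisors.

\subsection{Conventions}

Schemes are Noetherian and $F$-finite of characteristic $p>0$, except in the
proof of Theorem~\ref{thm:proper}. Submodules are coherent $\cO_X$-submodules. We
write $\phi(N)$ for $\phi(F^e_*N)$ and $\phi\psi$ for composition. Points that
are not perfect are called imperfect. A nonclosed point is imperfect, because its
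residue field carries a nontrivial discrete valuation.

\section{Background}\label{sec:background}

Until the end of Section~\ref{sec:proofs} we fix $X$, $\cC$, $M$ as in
Theorem~\ref{thm:main} and an ample line bundle $L$. If $X$ is affine, take
$L=\cO_X$.

\subsection{Cartier algebras and maps}\label{sec:maps}

A Cartier algebra is a graded sheaf of rings $\cC=\bigoplus_{e\geq0}\cC_e$ with
$\cC_0=\cO_X$, each $\cC_e$ quasi-coherent, and $r\phi=\phi r^{p^e}$ for local
sections $r$ of $\cO_X$ and $\phi$ of $\cC_e$. Put $\cC_+=\bigoplus_{e>0}\cC_e$.
The subalgebra $\cC^{(n)}$ keeps its original grading. A $\cC$-module is
nilpotent if a power of $\cC_+$ kills it.

A \emph{map} of degree $e>0$ and twist $a\geq0$ is a homomorphism of right
$\cO_X$-modules $\psi\colon L^{-a}\to\cC_e$. Locally it is a section of $\cC_e$,
determined up to a unit on the right. So the image $\psi(N)$ of a submodule and
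the subalgebra generated by $\cO_X$ and $\psi$ are well defined. We write
$\tau(M,\psi)$ for the test module of this subalgebra. Maps with equal degree and
twist can be added, and a tuple of $m$ such maps has a well-defined image in
$M^{\oplus m}$. If $\phi$ has twist $b$, the local products glue to a map
$\phi\psi$ of twist $bp^e+a$. Sections of powers of $L$ are multiplied in the
same way, with $e=0$.

After replacing $L$ by a power, there is $f\in H^0(X,L)$ such that
$U=X_f=\Spec R$ is affine and contains $\Ass M$ \cite[4.5.4]{EGA}. In the affine
case take $f=1$. Put $A=\cC(U)$. Trivializing $L$ by $f$ restricts maps to
elements of $A$, compatibly with sums and products. Conversely, a homogeneous
element of $A_+$ or of $R$ extends to $X$ with any sufficiently large twist
\cite[Lemma~II.5.14]{Har77}. For $x\in U$, every germ of $\cC_e$ at $x$ is an
element of $A_e$ times a unit.

\subsection{Test modules}

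For $x\in\Ass M$ put $H^x=H^0_{\fm_x}(M_x)$. This module has finite length and is
stable under $\cC$. For a Cartier subalgebra $\cD\subseteq\cC$, let $V^x(\cD)$ be
the stable value of $\cD_+^nH^x$. The relation $r\phi=\phi r^{p^e}$ shows:
\begin{equation}\label{eq:killed}
 \text{if $W$ has finite length over $\cO_{X,x}$ and $\cD_+W=W$, then $\fm_xW=0$.}
\end{equation}
So $V^x(\cD)$ is a vector space over $k(x)$.

The test module $\tau(M,\cD)$ is the smallest $\cD$-submodule $N$ such that
$H^x/H^0_{\fm_x}(N_x)$ is nilpotent for all $x\in\Ass M$ \cite[Section~1]{BS19}.
The condition at $x$ says that $N_x\supseteq V^x(\cD)$. Let $\tau^x(\cD)$ be the
smallest $\cD$-submodule satisfying it for one $x$. If these exist, then
\[
 \tau(M,\cD)=\sum_{x\in\Ass M}\tau^x(\cD).
\]
The module $\tau^x(\cD)$ is supported in $\overline{\{x\}}$, grows with $\cD$, and
is compatible with direct sums of $\cC$-modules. If $x$ is closed, it is just
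$V^x(\cD)$.

\subsection{One map}

We use the following theorem, which builds on work of Gabber \cite{Gab04}.

\begin{theorem}[{\cite[Proposition~2.14 and Section~4]{BB11}}]\label{thm:BB}
Let $\theta$ be a map. For a $\theta$-stable submodule $N$, the chain
$\theta^n(N)$ stabilizes. Only finitely many $N\subseteq M$ satisfy
$\theta(N)=N$.
\end{theorem}

Both statements are local, so the twist plays no role. They are proved in
\cite{BB11} for maps of degree $e$ on schemes over $\mathbb F_{p^e}$. The general
case follows from the case $e=1$ applied to $\bigoplus_{i<e}F^i_*M$.

\begin{lemma}[{cf.~\cite[Section~3]{Bli13}}]\label{lem:one}
Let $\theta$ be a map and $x\in\Ass M$.
\begin{enumerate}
\item $N=\tau^x(\theta)$ exists, $\theta(N)=N$ and $N_x=V^x(\theta)$.
\item If $W\subseteq N$ and $W_x=N_x$, then $\theta^n(W)=N$ for $n\gg0$.
\item For $k\gg0$ we have $\theta^k(\fm_yN_y)=N_y$ at all points $y\neq x$.
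\item $\tau^x(\theta^n)=N$ for all $n\geq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Consider the submodules $N$ with $\theta(N)=N$ and $N_x=V^x(\theta)$. One of
them is the stable image of the sheaf of sections of $M$ supported in
$\overline{\{x\}}$. Choose a minimal $N$. If $N'$ is $\theta$-stable and
$N'_x\supseteq V^x(\theta)$, the stable image of $N\cap N'$ belongs to the same
family. Hence $N\subseteq N'$.

(b) Put $\fa=\Ann(N/W)$. Then $\fa N=\fa\theta(N)\subseteq\theta(\fa N)$. So the
modules $\theta^n(\fa N)$ increase to a $\theta$-stable submodule with stalk
$N_x$. This submodule is $N$, and $\fa N\subseteq W$.

(c) We may assume $y\in\overline{\{x\}}$. Apply (b) to $\cI N$, where $\cI$ is
the ideal of $\overline{\{y\}}$. The chain $\theta^k(\fm_yN_y)$ therefore
increases to $N_y$, strictly until it gets there. This takes at most
$\dim N_y/\fm_yN_y$ steps, a number bounded independently of $y$.

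(d) We have $V^x(\theta^n)=V^x(\theta)$. Apply (b) to $W=\tau^x(\theta^n)$.
\end{proof}

Part (c) has a converse.

\begin{lemma}\label{lem:recognize}
Let $\psi$ be a map and $T\subseteq M$. Suppose that $\psi(T)=T$, that
$T_x=V^x(\psi)$, and that $\psi(\fm_yT_y)=T_y$ for all $y\neq x$. Then
$T=\tau^x(\psi)$.
\end{lemma}

\begin{proof}
We have $\tau^x(\psi)\subseteq T$, and the quotient $P$ vanishes at $x$. Suppose
$y$ is a generic point of its support. Then $\fm_yP_y=0$ by \eqref{eq:killed}. So
$P_y=\psi(\fm_yP_y)=0$, a contradiction.
\end{proof}

\section{Existence}\label{sec:existence}

\subsection{A non-nilpotent map}

The classical proof of Levitzki's theorem uses only images of maps, so it applies
to $p^{-e}$-linear maps.

\begin{lemma}[{Levitzki; cf.~\cite[Chapter~VIII]{Jac56}}]\label{lem:levitzki}
Let $H$ be a module of finite length over a local ring. Let $S$ be a set of
$p^{-e}$-linear maps $H\to H$, for various $e>0$, that is closed under
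composition. If every element of $S$ is nilpotent, then $S^nH=0$ for some $n$.
\end{lemma}

\begin{proof}
We induct on the length. If the submodule $SH=\sum_{s\in S}s(H)$ is proper, apply
induction to it. So suppose $H=\sum_{i=1}^rs_i(H)\neq0$. Whenever a word $w$ is
nonzero, some $ws_i$ is nonzero. Hence there is an infinite word in the $s_i$
whose initial segments are all nonzero. Some letter $s$ occurs infinitely often.

The set $S'=\{s\}\cup sS$ is closed under composition and preserves $s(H)$. This
submodule is proper because $s$ is nilpotent. So $S'^ns(H)=0$ for some $n$. But
cutting the infinite word at the occurrences of $s$ gives a nonzero element of
$S'^ns$.
\end{proof}

\begin{lemma}\label{lem:beta}
There is a homogeneous $\beta\in A_+$ that is not nilpotent on any non-nilpotent
$\cC$-subquotient of any $H^x$. In particular,
$\cC\cdot V^x(\beta)=V^x(\cC)$ for all $x\in\Ass M$.
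\end{lemma}

\begin{proof}
Take a composition series of each $H^x$ for the action of $\cO_{X,x}$ and $\cC$.
Let $S_1,\dots,S_r$ be the factors not killed by $A_+$. By Jordan--H\"older it
suffices to make $\beta$ non-nilpotent on each $S_i$.

Let $P_i$ be the two-sided ideal spanned by the homogeneous elements of $A_+$
that kill $S_i$. If $P_i\subseteq P_j$, an element that is non-nilpotent on $S_j$
is non-nilpotent on $S_i$. After discarding factors we may thus assume
$P_j\not\subseteq P_i$ for $j\neq i$. Then $P_jS_i=S_i$, as $S_i$ is simple. So
$J_i=A_+\cap\bigcap_{j\neq i}P_j$ satisfies $J_iS_i=S_i$. By
Lemma~\ref{lem:levitzki}, some homogeneous $\beta_i\in J_i$ is non-nilpotent on
$S_i$. Replace the $\beta_i$ by powers of the same degree and put
$\beta=\sum\beta_i$. It acts on $S_i$ as $\beta_i$.

Finally, $\beta$ is nilpotent on $H^x/\cC V^x(\beta)$. So this quotient is
nilpotent, which gives $V^x(\cC)\subseteq\cC V^x(\beta)$. The other inclusion is
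clear.
\end{proof}

\begin{proposition}\label{prop:exist}
The modules $\tau^x(\cC)$ and $\tau(M,\cC)$ exist. If a map $\theta$ satisfies
$\cC\cdot V^x(\theta)=V^x(\cC)$, then $\tau^x(\cC)=\cC\cdot\tau^x(\theta)$.
\end{proposition}

\begin{proof}
Such a $\theta$ exists by Lemma~\ref{lem:beta}. The $\cC$-submodule
$\cC\cdot\tau^x(\theta)$ has stalk $V^x(\cC)$ at $x$. Any $\cC$-submodule whose
stalk contains $V^x(\cC)$ contains $\tau^x(\theta)$, and hence contains
$\cC\cdot\tau^x(\theta)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:finite}]
Finiteness can be checked on a finite affine cover, so let $X$ be affine. By
Noetherian induction we may assume it for all proper $\cC$-quotients of $M$. Take
$\beta$ from Lemma~\ref{lem:beta}. Let $P_1,\dots,P_r$ be the nonzero submodules
with $\beta(P_i)=P_i$.

Suppose $\cC_+N=N\neq0$, and let $x$ be a generic point of the support of $N$.
Then $N_x$ is a non-nilpotent submodule of $H^x$. So the stable image of $\beta$
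on $N$ is some $P_i$, and $N\supseteq\cC P_i$. The induction hypothesis for
$M/\cC P_i$ leaves finitely many possibilities for $N$.

On any $X$, the chain $\cC_+^nN$ stabilizes for every $\cC$-submodule $N$
\cite[Proposition~2.13]{Bli13}. So the proof of Lemma~\ref{lem:one}(a), with
$\cC_+$ in place of $\theta$, gives existence.
\end{proof}

\subsection{Veronese subalgebras}

\begin{lemma}\label{lem:veronese}
For $d$ sufficiently divisible, $V=V^x(\cC^{(d)})$ is independent of $d$ and
satisfies $\cC_dV=V$.
\end{lemma}

\begin{proof}
Let $W$ be the sum of $V^x(\alpha)$ over all homogeneous $\alpha\in A_+$. Finitely
many $\alpha$ suffice. Let $d_1$ be a common multiple of their degrees. Then
$W\subseteq\cC_{d_1}W$. So the modules $\cC_{nd_1}W$ increase to a
$\cC^{(d_1)}$-submodule $V$. For every large multiple $d$ of $d_1$ we have
$\cC_dV=V$, hence $V\subseteq V^x(\cC^{(d)})\subseteq V^x(\cC^{(d_1)})$. Every
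homogeneous element of $A^{(d_1)}_+$ is nilpotent on $H^x/V$. So
$V^x(\cC^{(d_1)})\subseteq V$ by Lemma~\ref{lem:levitzki}.
\end{proof}

\section{Imperfect points}\label{sec:imperfect}

Fix an ideal $\fb\subseteq R$ that kills $H^y$ for all perfect $y\in\Ass M$ and
vanishes only at these points. It is contained in no imperfect prime.

\subsection{Surjective maps}

The first half of the next proof uses Flanders' observation on matrices of
maximal rank \cite{Fla62}. The second half is prime avoidance.

\begin{lemma}\label{lem:surjective}
Let $E$ be a right $R$-module and $q=p^e>1$. Let $x_1,\dots,x_r$ be distinct
imperfect primes of $R$, and let $V_j,W_j$ be finite-dimensional
$k(x_j)$-vector spaces. Suppose each $\phi\in E$ gives $p^{-e}$-linear maps
$\phi_j\colon V_j\to W_j$, additively in $\phi$, with $(\phi a)_j=\phi_j\circ a$
for $a\in R$. Assume that
\[
 \sum_{\phi\in E}\phi_j(V_j)=W_j\quad\text{and}\quad\dim W_j\leq q
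 \qquad\text{for all }j.
\]
Then every coset of $E\fb$ contains an element $\phi$ with all $\phi_j$
surjective.
\end{lemma}

\begin{proof}
Fix $j$ and put $K=k(x_j)$. The domain $R/x_j$ is infinite and $[K:K^q]\geq q$.
View the $\phi_j$ as $K$-linear maps $F^e_*V_j\to W_j$. Note that
$t\phi_j=(\phi t^q)_j$ for $t\in R$. Choose $\phi$ for which $\phi_j$ has maximal
rank $\rho$. For every $\chi\in E$ we have
\begin{equation}\label{eq:flanders}
 \chi_j(\ker\phi_j)\subseteq\im\phi_j.
\end{equation}
Otherwise, in suitable bases, some $(\rho+1)$-minor of $\phi_j+t\chi_j$ has a
nonzero linear term in $t$, and the rank exceeds $\rho$ for some $t\in R$.

Let $V'\subseteq V_j$ be the $K$-span of $\ker\phi_j$. Apply \eqref{eq:flanders}
to all $\chi a$ with $a\in R$. Since $R$ spans $K$ over $K^q$, we get
$\chi_j(V')\subseteq\im\phi_j$. Also
\[
 q\dim(V_j/V')\leq\dim F^e_*(V_j/V')\leq\rho.
\]
If $\rho<\dim W_j$, this forces $V'=V_j$. Then all $\chi_j$ land in $\im\phi_j$,
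contrary to the hypothesis. So $\phi_j$ is surjective.

Now order the primes so that $x_i\not\subseteq x_j$ for $i<j$. Suppose $\chi$ lies
in the given coset and $\chi_i$ is surjective for $i<j$. Choose $\phi$ with
$\phi_j$ surjective, and $t\in\fb x_1\cdots x_{j-1}$ outside $x_j$. For $u\in R$,
the element $\chi+\phi(tu)^q$ lies in the coset and agrees with $\chi$ at the
earlier primes. At $x_j$ it gives $\chi_j+tu\phi_j$. Some maximal minor of this
map is a nonzero polynomial in $u$. So it is surjective for some $u$.
\end{proof}

\begin{lemma}\label{lem:independent}
Let $\theta$ be a map, $m\geq1$, and $\Sigma\subseteq\Ass M$ a set of imperfect
points. Put $N^x=\tau^x(\theta)$. There are $n$ and sections $a_1,\dots,a_m$ of one
power of $L$ such that:
\begin{enumerate}
\item $(\theta^na_1,\dots,\theta^na_m)$ maps $N^x$ onto $(N^x)^{\oplus m}$ for all
$x\in\Sigma$;
\item on $U$ we have $(a_1,\dots,a_m)\equiv(1,0,\dots,0)$ modulo $\fb$.
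\end{enumerate}
\end{lemma}

\begin{proof}
For $n_0\gg0$, let $a\in E=R^m$ act by
$(\theta^{n_0}a_i)_i\colon V^x(\theta)\to V^x(\theta)^{\oplus m}$.
Lemma~\ref{lem:surjective} gives an $a$ satisfying (b) for which these maps are
surjective at all $x\in\Sigma$. Extend the $a_i$ to $X$.

Let $W\subseteq(N^x)^{\oplus m}$ be the image of $N^x$ under
$(\theta^{n_0}a_i)_i$, and let $\fa$ be the annihilator of the quotient. Then
$\fa_x=\cO_{X,x}$ and $W\supseteq(\fa N^x)^{\oplus m}$. By
Lemma~\ref{lem:one}(b), $\theta^l$ applied to each coordinate maps $W$ onto
$(N^x)^{\oplus m}$ for $l\gg0$. Take $n=n_0+l$.
\end{proof}

\subsection{Interpolation}

For an imperfect $x\in\Ass M$, call $d>0$ \emph{good at $x$} if
$V=V^x(\cC^{(d)})$ satisfies
\[
 \cC_dV=V\qquad\text{and}\qquad\dim V\leq p^d.
\]
By Lemma~\ref{lem:veronese}, all sufficiently divisible $d$ are good.

\begin{proposition}\label{prop:interpolation}
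Let $\Sigma\subseteq\Ass M$ be a set of imperfect points, let $d$ be good at each
of them, and let $\beta\in A_d$. For every sufficiently large multiple $s$ of $d$
there is a map $\psi$ of degree $s$ such that:
\begin{enumerate}
\item $\tau^x(\psi)=\tau^x(\cC^{(d)})$ for all $x\in\Sigma$;
\item $\psi$ acts as $\beta^{s/d}$ on $H^y$ for all perfect $y\in\Ass M$.
\end{enumerate}
\end{proposition}

\begin{proof}
\setcounter{claim}{0}
By Lemma~\ref{lem:surjective} there is $\theta\in\beta+A_d\fb$ that is surjective
on $V^x(\cC^{(d)})$ for all $x\in\Sigma$. Extend it to a map on $X$. Then
$V^x(\theta)=V^x(\cC^{(d)})$. Put $N^x=\tau^x(\theta)$ and
$T^x=\tau^x(\cC^{(d)})$.

\begin{claim}\label{cl:generators}
There are maps $\phi_1,\dots,\phi_m$ with a common degree $jd$ and a common twist
such that $\phi_1=\theta^j$ on $U$ and $T^x=\sum_i\phi_i(N^x)$ for all
$x\in\Sigma$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:generators}]
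Proposition~\ref{prop:exist} gives $T^x=\cC^{(d)}N^x$. As $\theta(N^x)=N^x$, the
modules $\cC_{jd}N^x$ increase with $j$. So $T^x=\cC_{jd}N^x$ for some $j>0$ and
all $x\in\Sigma$. A coherent subsheaf $\mathcal F\subseteq\cC_{jd}$ already gives
$T^x=\mathcal FN^x$. For $b\gg0$, let $\phi_2,\dots,\phi_m$ be global generators
of $\mathcal F\otimes L^b$. Let $\phi_1$ be an extension of $\theta^j|_U$ with
twist $b$.
\end{proof}

Choose $n$ and $a_1,\dots,a_m$ by Lemma~\ref{lem:independent}. For $k\gg0$ put
\[
 \psi_0=\sum_{i=1}^m\phi_i\theta^na_i,\qquad\psi=\psi_0\theta^k.
\]
The summands of $\psi_0$ have the same degree and twist. The degree
$s=(j+n+k)d$ of $\psi$ can be any large multiple of $d$.

\begin{claim}\label{cl:psi}
$\tau^x(\psi)=T^x$ for all $x\in\Sigma$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:psi}]
Lemma~\ref{lem:independent}(a) gives $\psi_0(N^x)=\sum_i\phi_i(N^x)=T^x$. Hence
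$\psi(N^x)=T^x$. Since $\psi$ preserves $T^x$, we get $\psi(T^x)=T^x$. The stalk
of $T^x$ at $x$ is $V^x(\cC^{(d)})$. It contains $V^x(\psi)$ and $\psi$ is
surjective on it, so it equals $V^x(\psi)$. For $y\neq x$,
Lemma~\ref{lem:one}(c) gives
\[
 \psi(\fm_yT^x_y)\supseteq\psi_0\theta^k(\fm_yN^x_y)=\psi_0(N^x_y)=T^x_y.
\]
Now apply Lemma~\ref{lem:recognize}.
\end{proof}

Finally, let $y\in\Ass M$ be perfect. On $H^y$, the map $\theta$ acts as $\beta$,
the section $a_1$ acts as $1$, and the other $a_i$ act as $0$. This proves (b).
\end{proof}

Let $x$ be imperfect and $d$ good at $x$. With $\psi$ as above,
Lemma~\ref{lem:one}(d) gives
$\tau^x(\cC^{(d)})=\tau^x(\psi^n)\subseteq\tau^x(\cC^{(n)})$ for every $n$. So the
modules $\tau^x(\cC^{(n)})$ have a smallest member $\tau^x_\infty$, and
\begin{equation}\label{eq:infinity}
 \tau^x_\infty=\tau^x(\cC^{(d)})\qquad\text{whenever $d$ is good at $x$.}
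\end{equation}
For perfect $y$, let $\tau^y_\infty$ be the module $V$ of
Lemma~\ref{lem:veronese}.

\section{The main theorems}\label{sec:proofs}

\subsection{The image of the map}

\begin{lemma}\label{lem:image}
Suppose $M$ has no embedded points, and let $\psi$ be a map. There is a map
$\psi'$, of degree divisible by $\deg\psi$, with $\tau^x(\psi')=\tau^x(\psi)$ for
all $x\in\Ass M$ and $\psi'(M)=\tau(M,\psi)$.
\end{lemma}

\begin{proof}
Put $T^x=\tau^x(\psi)$ and $T=\sum T^x$. Take $k$ so large that
Lemma~\ref{lem:one}(c) holds for all $x$ and $P=\psi^k(M)$ is the stable image.
For $x\in\Ass M$ we have $M_x=H^x$, so $P_x=V^x(\psi)=T_x$. Prime avoidance on $U$
gives a section $c$ of some $\Ann(P/T)\otimes L^b$ that vanishes at no associated
point. By Lemma~\ref{lem:one}(b), $\psi^n(cT^x)=T^x$ for $n\gg0$.

Put $\psi'=\psi^nc\,\psi^k$. Then $\psi'(M)\subseteq T$ and $\psi'(T^x)=T^x$. Hence
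$\psi'(M)=T$ and $V^x(\psi')=T^x_x$. Also $\psi'(\fm_yT^x_y)=T^x_y$ for $y\neq x$.
Apply Lemma~\ref{lem:recognize}.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:criterion}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Existence is Proposition~\ref{prop:exist}. Take $\beta$ from
Lemma~\ref{lem:beta}. Replace it by a power whose degree $d$ is good at all
imperfect associated points. Let $\psi$ be the map that
Proposition~\ref{prop:interpolation} gives for these points.

For imperfect $x$ we have $\tau^x(\psi)=\tau^x_\infty=\tau^x(\cC^{(s)})$. For
perfect $y$ the modules $\tau^y$ are supported at $y$. This proves (b). At every
$x\in\Ass M$ we have $V^x(\psi)\supseteq V^x(\beta)$, so
$\cC\cdot V^x(\psi)=V^x(\cC)$. Proposition~\ref{prop:exist} gives
\begin{equation}\label{eq:generate}
 \tau^x(\cC)=\cC\cdot\tau^x(\psi),
\end{equation}
and (a) follows. For (c), replace $\psi$ by the map of Lemma~\ref{lem:image}. This
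preserves (a) and (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
For $n$ sufficiently divisible, $T=\sum_x\tau^x_\infty$. Let $T'$ be the sum over
the imperfect $x$. By minimality, $T'$ maps to zero in every
$\cC^{(n)}$-quotient of $T$ supported at perfect points. So $Q=T/T'$. It is a
quotient of $\bigoplus_{y\text{ perfect}}\tau^y_\infty$ and has finite length.

For every map $\psi$ we have
$\tau(M,\psi)=\tau(M,\psi^n)\subseteq T\subseteq\tau(M,\cC)$. If the two ends
agree, then (i) holds and $\psi^n(T)=T$, which gives (ii).

Conversely, assume (i) and let $\beta$ be a map in $\cC^{(n)}$ that is surjective
on $Q$. Then $\bigoplus_{y\text{ perfect}}V^y(\beta)$ surjects onto $Q$. Apply
Proposition~\ref{prop:interpolation} to all imperfect associated points and a
suitable power of $\beta|_U$. It gives $\psi$ with
$\tau(M,\psi)=T'+\sum_yV^y(\beta)=T$.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:cases}}

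The last assertion follows from Lemma~\ref{lem:image}. We treat the three cases.

\begin{proof}[Case (a)]
Take $\psi$ from the proof of Theorem~\ref{thm:main}. By \eqref{eq:generate} it
suffices to show that each $\tau^x(\psi)$ is $\cC$-stable. We can check this on
each summand. So let $M$ be an ideal sheaf on a reduced closed subscheme. Then
$H^x$ has length $1$. If $x$ is perfect, $\tau^x(\psi)$ is $0$ or $H^x$, and we
are done.

If $x$ is imperfect, then $\tau^x(\psi)=\tau^x_\infty$. The sections of $M$
supported in $\overline{\{x\}}$ form a $\cC$-submodule that embeds in $H^x$. Fix
$e>0$. If $\cC_eH^x=0$, then $\cC_e$ kills $\tau^x_\infty$. Otherwise $e$ is good
at $x$, and $\tau^x_\infty$ is $\cC_e$-stable by \eqref{eq:infinity}.
\end{proof}

\begin{proof}[Cases (b) and (c)]
We first check that $V=V^x(\cC)$ satisfies $\cC_eV=V$ for all $e\gg0$. In case
(b) this holds because $\cC_1V=V$.

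In case (c), $V$ lies in the socle $S^x$ of $M_x$, by \eqref{eq:killed}. For
$e\gg0$, the space $F^e_*S^x$ embeds in the $k(x)$-vector space
$F^e_*(M_x/\fm_x^{[p^e]}M_x)$. So every linear map $F^e_*S^x\to S^x$ extends to
$F^e_*M_x$. Hence $V=S^x$, and some element of $A_e$ is surjective on $V$.

In both cases all large $e$ are therefore good at each imperfect $x$. By
\eqref{eq:infinity}, $\tau^x_\infty$ is $\cC_e$-stable for $e\gg0$. It is also
mapped onto itself by maps of arbitrarily large degree, so it is $\cC$-stable.
Its stalk at $x$ is $V$, so $\tau^x_\infty=\tau^x(\cC)$.

Now apply Proposition~\ref{prop:interpolation} with $d\gg0$. In case (b) take
$\beta=0$. In case (c) use the Chinese remainder theorem to choose
$\beta\in A_d$ surjective on $S^y$ for all perfect $y\in\Ass M$. Then
$\tau^x(\psi)=\tau^x(\cC)$ for all $x\in\Ass M$.
\end{proof}

\section{Applications}\label{sec:applications}

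Let $X$ be normal and $\cC_e=\sHom(F^e_*\cO_X,\cO_X)$. Then
$\tau(\cO_X,\cC)$ is the big test ideal $\tauB(X)$. With the canonical module of
\cite{BBST26}, duality gives $\cC_e\cong\cO_X((1-p^e)K_X)$ as right modules. So a
map $\psi$ of degree $e$ and twist $a$, nonzero on every component, has a divisor
$D\geq0$. The boundary $\Delta_\psi=D/(p^e-1)$ satisfies
$\cO_X((p^e-1)(K_X+\Delta_\psi))\cong L^a$. The pair $(X,\Delta_\psi)$ has the
same test ideal, sharply $F$-pure locus and centers of $F$-purity as $\psi$
\cite[Theorem~3.11 and Proposition~4.1]{Sch09},
\cite[Corollary~4.8]{Sch11}.

\subsection{Centers of \texorpdfstring{$F$}{F}-purity}

Let a Cartier algebra $\cD$ act on $\cO_X$. It is \emph{sharply $F$-pure} at $y$
if $\cD_+\cO_{X,y}=\cO_{X,y}$. Such a point is a \emph{center of $F$-purity} if
$\fm_y$ is $\cD$-stable \cite{Sch10}. Corollary~\ref{cor:boundary} is the case
$\cD=\cC$ of the following statement.

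\begin{proposition}\label{prop:centers}
Let $X$ be reduced with an ample line bundle, and let $\cD$ act on $\cO_X$. There
is a map $\psi$ in $\cD$ with the same test ideal, the same sharply $F$-pure locus
and the same centers of $F$-purity as $\cD$. Moreover,
$\tau(\cO_Z,\psi)=\tau(\cO_Z,\cD)$ whenever $Z$ is the closure of a center.
\end{proposition}

\begin{proof}
If $z$ is a center with closure $Z$, the ideal $\cI_Z$ is $\cD$-stable. Let
$P(z)$ be the stable value of $\cD_+^n\cI_Z$. Its stalk at a center $z'$ is proper
exactly when $z'\in Z$. So the $P(z)$ are distinct, and there are finitely many
centers by Corollary~\ref{cor:finite}. Apply Corollary~\ref{cor:cases}(a) to
$\cO_X\oplus\bigoplus_Z\cO_Z$. It gives $\psi$ with the stated test ideals.

Let $\cD$ be sharply $F$-pure at $y$. Let $\mathfrak p$ be the largest proper
$\cD$-stable ideal of $\cO_{X,y}$; this is the splitting prime of \cite{AE05}.
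The annihilator of any element of $\cO_{X,y}/\mathfrak p$ is $\cD$-stable, so
$\mathfrak p$ is prime. It defines a center $z$. The stalk $\tau(\cO_Z,\cD)_y$ is
a nonzero stable ideal of $\cO_{X,y}/\mathfrak p$. Hence
\begin{equation}\label{eq:unit}
 \tau(\cO_Z,\psi)_y=\tau(\cO_Z,\cD)_y=\cO_{Z,y}.
\end{equation}
So $\psi$ is surjective on $\cO_{Z,y}$, and therefore on $\cO_{X,y}$. Thus the
sharply $F$-pure loci agree, and every center of $\cD$ is a center of $\psi$.

Conversely, let $y$ be a center of $\psi$ and take $z$ as above. If $y\neq z$, the
ideal of $\overline{\{y\}}$ in $\cO_Z$ is nonzero and $\psi$-stable. It then
contains $\tau(\cO_Z,\psi)$, which contradicts \eqref{eq:unit}. So $y=z$.
\end{proof}

\subsection{General boundaries}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
\setcounter{claim}{0}
Let $k$ be the ground field, $L=\cO_X(H)$ and $T=\tauB(X)$. Let $\fc$ be the
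ideal of the singular locus. Put $\mu=\max_y\dim T\otimes k(y)$ and
$m=\dim X+\mu$.

\begin{claim}\label{cl:tuple}
For every $e\gg0$ there is a tuple $(\chi_1,\dots,\chi_m)$ of maps of degree $e$
that sends $\fc T$ onto $T^{\oplus m}$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:tuple}]
The generic point $x$ is imperfect, and $d=1$ is good at $x$.
Proposition~\ref{prop:interpolation} gives maps $\theta$ and $\theta'$ of
consecutive degrees with test ideal $T$. Take $n$ and $a_i$ from
Lemma~\ref{lem:independent} for $\theta$. For $j\gg0$ we have
$\theta^j(\fc T)=T$. So $\chi_i=\theta^na_i\theta'^{\,l}\theta^j$ works for all
$l\geq0$ and $j\gg0$. Every large degree occurs in this way.
\end{proof}

Fix such an $e$ with $q=p^e\geq3$. Let $W=\Hom(F^e_*L^{-a},\cO_X)$, with $k$
acting on the target. Up to a Frobenius twist of scalars, $W$ is the space of
sections defining $|aH-(q-1)K_X|$. For $a\gg0$ it generates
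$\sHom(F^e_*L^{-a},\cO_X)$ as a module over the target. To see this, use the
projection formula and treat each class of $a$ modulo $q$ separately.

\begin{claim}\label{cl:count}
A general $\psi\in W$ satisfies $\psi(\fc T)=T$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:count}]
At a closed point $y$, each $\psi\in W$ induces a linear map
\[
 \rho_y(\psi)\colon F^e_*(\fc T\otimes L^{-a})\otimes k(y)\longrightarrow T\otimes k(y).
\]
Trivialize $L$ near $y$. By global generation, the maps induced by the $\chi_i$
lie in $\rho_y(W)$. For a nonzero functional $\xi$ on $T\otimes k(y)$, their
composites with $\xi$ are linearly independent. So the condition
$\xi\circ\rho_y(\psi)=0$ has codimension at least $m$ in $W$. Letting $\xi$ vary,
$\rho_y(\psi)$ is surjective outside codimension $m-\mu+1>\dim X$. The pairs
$(y,\psi)$ where surjectivity fails form a closed subset of $X\times W$ of
dimension less than $\dim W$. It cannot dominate $W$.
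\end{proof}

For $a\gg0$ the linear system embeds the regular locus of $X$. By Bertini's
theorem, the divisor $D$ of a general $\psi$ is smooth there.

We check the hypotheses of Lemma~\ref{lem:recognize}. Claim~\ref{cl:count} gives
$\psi(T)=T$ and $T_x=V^x(\psi)$. It also gives $\psi(\fm_yT_y)=T_y$ at singular
points $y$. At a regular point $y\neq x$ we have $T_y=\cO_{X,y}$ and
$\psi=\kappa g$, where $\kappa$ generates $\cC_e$ at $y$ and $g\notin\fm_y^2$. As
$q\geq3$, we have $g\fm_y\not\subseteq\fm_y^{[q]}$. Hence
$\psi(\fm_y)=\cO_{X,y}$. So $\tauB(X,\Delta_\psi)=\tau(\cO_X,\psi)=T$.
\end{proof}

\appendix

\section{Counterexamples}

\subsection{Affine examples}\label{sec:affine-examples}

Let $\kappa$ be the generator of $\Hom(F_*\mathbb F_p[t],\mathbb F_p[t])$ with
$\kappa(t^{p-1})=1$ and $\kappa(t^i)=0$ for $0\leq i<p-1$.

\begin{example}[Condition (i) of Theorem~\ref{thm:criterion} can fail]\label{ex:period}
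Let $R=\mathbb F_p[t]$ and $M=R^2$. Let $\cC$ be generated by
$\alpha(u,v)=(\kappa^2u,0)$ in degree $2$ and $\beta(u,v)=(0,\kappa u)$ in degree
$1$. Both maps kill the image of $\beta$. So $\cC^{(2)}$ is generated by $\alpha$,
and $\tau(M,\cC^{(2)})=R\oplus0$. Applying $\beta$ gives $\tau(M,\cC)=M$. Here
$M$ has no perfect associated points.
\end{example}

\begin{example}[Condition (ii) can fail]\label{ex:perfect}
Let $R=k$ be a perfect field and $M=k^2$. For $e>0$, let $\cC_e$ consist of all
$p^{-e}$-linear maps that kill $0\oplus k$. This algebra is generated in degree
$1$, and $\tau(M,\cC^{(n)})=M$ for all $n$. But every map has image of dimension
at most $1$.
\end{example}

In both examples $M$ is an ideal of the square-zero extension $R\oplus M$. Letting
this ring act on $\cC_+$ through $R$, we see that reducedness cannot be dropped
from \cite[Theorem~1.1]{Aji26}.

\begin{example}[Theorem~\ref{thm:main}(c) fails with embedded points]
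Let $R=\mathbb F_p[t]$, and let $\cC$ be generated by $\kappa t^{p-1}$ acting on
$M=R\oplus R/(t)$. Then $\tau(M,\cC)=(t)\oplus R/(t)$. A map that is nonzero on
$R/(t)$ does not send $R$ into $(t)$. So no map has image $\tau(M,\cC)$.
\end{example}

\subsection{A proper threefold with no boundary}

\begin{proof}[Proof of Theorem~\ref{thm:proper}]
\setcounter{claim}{0}
Let $S\subseteq\PP^3$ be a smooth quadric. Choose lines $A_1,\dots,A_5$ in one
ruling and $B_1,\dots,B_4$ in the other. Let $G$ be the set of their $20$
intersection points. Choose a line $C$ disjoint from these nine lines, and two
points $P',P''\in C\setminus S$. Let $\pi\colon Y\to\PP^3$ be the blowup of these
$22$ points, with exceptional divisors $E_P$. The strict transforms
$\widetilde\Lambda$ of the ten lines $\Lambda$ are pairwise disjoint.

\begin{claim}\label{cl:contract}
There is a birational morphism $g\colon Y\to X$ to a normal proper variety that
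contracts each $\widetilde\Lambda$ to a toric singularity and is an isomorphism
elsewhere.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:contract}]
Suppose $\Lambda$ contains $n\geq2$ of the points. The complement of a line skew
to $\Lambda$ is the total space of $\cO_\Lambda(1)^{\oplus2}$. Multiply by a form
of degree $n$ vanishing at the $n$ points. This identifies the total space $V$ of
$\cO_\Lambda(1-n)^{\oplus2}$ with an open subset of the blowup of those points.
Its zero section is $\widetilde\Lambda$. The morphism
$V\to Z=\Spec H^0(V,\cO_V)$ is projective, contracts the zero section and is an
isomorphism elsewhere. Here $Z$ is a normal toric variety, namely the cone over
$\PP^1\times\PP^1$ for $\cO(n-1,1)$.

Remove from $Z$ the images of the other points and of the other strict
transforms. These are closed sets that miss the vertex. Glue the ten resulting
varieties to $Y\setminus\bigcup\widetilde\Lambda$. We get a normal integral scheme
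$X$ of finite type and a proper surjection $g\colon Y\to X$. The diagonal of $X$
is the image of the diagonal of $Y$ under $g\times g$, so it is closed. As $Y$ is
proper, so is $X$.
\end{proof}

A normal affine toric ring is a direct summand of a polynomial ring. So in
characteristic $p$ the variety $X$ is locally strongly $F$-regular
\cite[Theorem~3.1]{HH89}.

Suppose $\Delta\geq0$ and $K_X+\Delta$ is $\Q$-Cartier. Let $\Delta_Y$ be the
strict transform of $\Delta$. Since $g$ contracts no divisor,
$K_Y+\Delta_Y=g^*(K_X+\Delta)$. Write $\Delta_Y=\pi^*\Gamma-\sum m_PE_P$, where
$\Gamma\geq0$ has degree $\delta$ and $m_P\leq\mult_P\Gamma$. The equation
$(K_Y+\Delta_Y)\cdot\widetilde\Lambda=0$ reads
\begin{equation}\label{eq:lines}
 \delta-4=\sum_{P\in\Lambda}(m_P-2).
\end{equation}
Summing over the $A_i$, and then over the $B_j$, gives
$5(\delta-4)=\sum_{P\in G}(m_P-2)=4(\delta-4)$. Hence $\delta=4$ and
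$\sum_{P\in G}m_P=40$.

\begin{claim}\label{cl:quadric}
$\Gamma=2S$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:quadric}]
Write $\Gamma=cS+\Gamma'$, where $S$ is not a component of $\Gamma'$. Put
$t=\deg\Gamma'=4-2c$ and $\Theta=\Gamma'|_S$. Then
$\sum_{P\in G}\mult_P\Theta\geq40-20c=10t$.

For a prime divisor $\Theta_0$ on $S$ other than the $A_i$, we have
$\sum_{P\in G}\mult_P\Theta_0\leq\Theta_0\cdot\sum A_i$. For $\Theta_0=A_i$ this
sum of multiplicities is $4=\Theta_0\cdot\sum B_j$. Since the rulings are nef,
\[
 10t\leq\sum_{P\in G}\mult_P\Theta
 \leq\Theta\cdot\Bigl(\sum A_i+\sum B_j\Bigr)=9t.
\]
So $t=0$.
\end{proof}

As $P',P''\notin S$, we get $m_{P'},m_{P''}\leq0$. But \eqref{eq:lines} for the
line $C$ says $m_{P'}+m_{P''}=4$. This is a contradiction.
\end{proof}

\subsection{Ample families}

\begin{example}\label{ex:hironaka}
Hironaka's construction \cite[Appendix~B, Example~3.4.1]{Har77} works over any
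algebraically closed field of characteristic $p$. It gives a smooth proper
threefold $X$ with smooth rational curves $C_1,C_2$ such that $C_1+C_2\equiv0$.
Being smooth and separated, $X$ has an ample family of line bundles. We show that
Corollary~\ref{cor:cases}(a) fails on $X$, even if maps may be twisted by
arbitrary line bundles.

Let $c\geq0$ bound the degrees of the line bundle summands of the conormal
bundles $N_i^\vee$ of the $C_i$. Fix an integer $t>2+2c$. Choose points
$P_i\in C_i$, let $\fa$ be the ideal of $\{P_1,P_2\}$, and put
$\cC_e=\sHom(F^e_*\cO_X,\cO_X)\cdot\fa^{t(p^e-1)}$. The test ideal is trivial
outside the $P_i$.

Suppose a map of degree $e$ in $\cC$ has this test ideal. Put $q=p^e$ and let $D$
be the divisor of the map. Then $\mult_{P_i}D\geq t(q-1)$. Also
$\mu_i=\mult_{C_i}D\leq2(q-1)$, since otherwise the image of the map lies in the
ideal of $C_i$. The leading term of $D$ along $C_i$ is a nonzero section of
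$\operatorname{Sym}^{\mu_i}N_i^\vee\otimes\cO_X(D)|_{C_i}$. It vanishes at $P_i$
to order at least $t(q-1)-\mu_i$. Hence
\[
 D\cdot C_i\geq t(q-1)-(1+c)\mu_i>0\qquad(i=1,2).
\]
This contradicts $C_1+C_2\equiv0$.
\end{example}

\begin{thebibliography}{BBST26}

\bibitem[AE05]{AE05} I.~M. Aberbach and F.~Enescu, \emph{The structure of $F$-pure
rings}, Math. Z. \textbf{250} (2005).

\bibitem[Aji26]{Aji26} R.~Ajit, \emph{Test ideals can be computed by boundaries},
with an appendix joint with D.~Apsley, arXiv:2610.38163.

\bibitem[BB11]{BB11} M.~Blickle and G.~B\"ockle, \emph{Cartier modules: finiteness
results}, J. Reine Angew. Math. \textbf{661} (2011).

\bibitem[BBST26]{BBST26} B.~Bhatt, M.~Blickle, K.~Schwede and K.~Tucker,
\emph{$F$-finite schemes have a dualizing complex}, arXiv:2604.20005.

\bibitem[Bli13]{Bli13} M.~Blickle, \emph{Test ideals via algebras of
$p^{-e}$-linear maps}, J. Algebraic Geom. \textbf{22} (2013).

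\bibitem[BS19]{BS19} M.~Blickle and A.~St\"abler, \emph{Functorial test modules},
J. Pure Appl. Algebra \textbf{223} (2019).

\bibitem[dFH09]{dFH09} T.~de Fernex and C.~D. Hacon, \emph{Singularities on normal
varieties}, Compos. Math. \textbf{145} (2009).

\bibitem[EGA]{EGA} A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie
alg\'ebrique II}, Publ. Math. IH\'ES \textbf{8} (1961).

\bibitem[Fla62]{Fla62} H.~Flanders, \emph{On spaces of linear transformations with
bounded rank}, J. London Math. Soc. \textbf{37} (1962).

\bibitem[Gab04]{Gab04} O.~Gabber, \emph{Notes on some $t$-structures}, Geometric
aspects of Dwork theory, de Gruyter, 2004.

\bibitem[Har77]{Har77} R.~Hartshorne, \emph{Algebraic geometry}, Springer, 1977.

\bibitem[HH89]{HH89} M.~Hochster and C.~Huneke, \emph{Tight closure and strong
$F$-regularity}, M\'em. Soc. Math. France \textbf{38} (1989).

\bibitem[HH90]{HH90} M.~Hochster and C.~Huneke, \emph{Tight closure, invariant
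theory, and the Brian\c{c}on--Skoda theorem}, J. Amer. Math. Soc. \textbf{3}
(1990).

\bibitem[Jac56]{Jac56} N.~Jacobson, \emph{Structure of rings}, Amer. Math. Soc.
Colloq. Publ. 37, 1956.

\bibitem[Sch09]{Sch09} K.~Schwede, \emph{$F$-adjunction}, Algebra Number Theory
\textbf{3} (2009).

\bibitem[Sch10]{Sch10} K.~Schwede, \emph{Centers of $F$-purity}, Math. Z.
\textbf{265} (2010).

\bibitem[Sch11]{Sch11} K.~Schwede, \emph{Test ideals in non-$\Q$-Gorenstein
rings}, Trans. Amer. Math. Soc. \textbf{363} (2011).

\bibitem[SS10]{SS10} K.~Schwede and K.~E. Smith, \emph{Globally $F$-regular and
log Fano varieties}, Adv. Math. \textbf{224} (2010).

\bibitem[SS26]{SS26} K.~Schwede and K.~E. Smith, \emph{Singularities defined by
the Frobenius map}, book manuscript, 2026; cited as quoted in \cite{Aji26}.

\end{thebibliography}
\end{document}
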